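\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}
\title{Exact Ferromagnetic Transition of Repulsive Fermi Gases in Many Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ferromagnetic transition of a Fermi gas with repulsion between unlike spins
is solved at zero temperature in the limit of large space dimension $d$.
A state of Jastrow-Slater type gives an upper bound on the energy, and a matching
lower bound is proved for all states. Both are uniform over radial repulsive
potentials of finite range, hard spheres included. For two components the limiting
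transition is of second order and lies at $ak_F=(d-2+\ln\pi)/e+o(1)$.
The polarization is obtained in closed form, and the compressibility jumps by a
factor of four. For three or more components the transition is of first order.
The result does not determine the transition point in three dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Experiments on strongly repulsive Fermi atoms \cite{Jo} have renewed interest in
Stoner's transition from a paramagnetic (PM) to a ferromagnetic (FM) gas
\cite{Stoner}. Its position and order depend on the approximation used. In three
dimensions, first order perturbation theory gives a continuous transition at
$ak_F=\pi/2$. Second order gives a discontinuous one at $1.054$ \cite{Duine}, and
third order makes it almost continuous again \cite{Pera}. Heiselberg
\cite{Heiselberg} found a continuous transition at $0.90$ in a Jastrow-Slater (JS)
approximation, and the ladder sum of He and Huang \cite{He} gives one at $0.858$.
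Quantum Monte Carlo (QMC) gives $0.82$--$0.9$ but has not resolved the order
\cite{Pilati,Chang}. None of these methods bounds the energy from below, so none
excludes the correlated nonmagnetic states proposed by Zhai \cite{Zhai}.
Matching upper and lower bounds are known for $ak_F\to0$ \cite{LSS,GHNS}, far from
the transition.

The aim of this work is to obtain matching bounds through the transition, without
assuming the potential to be weak or of long range. The control parameter is the
inverse dimension. Large $d$ simplifies classical hard spheres \cite{Frisch}.
For fermions with contact forces it was proposed as a diagrammatic counting scheme
\cite{Steele,Schafer}, which motivates the ladder sum of Ref.~\cite{He}. Here the
limit is taken for the many-body Hamiltonian itself, and the equation of state is
found for any polarization and any number of components. To our knowledge, the
position and order of the transition have not previously been derived with
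controlled errors for fermions of equal mass with a hard core.

Section II introduces the reference model, states the result and constructs the JS
upper bound. The lower bound is proved in section III. The polarization,
susceptibility and compressibility for two components follow in section IV, and more
components are treated in section V. Section VI summarizes the results and their
limitations.

\section{Ferromagnetic transition}

We take $\nu\ge2$ components in a cube $\Lambda\subset\mathbb{R}^d$ with hard walls, and
\begin{equation}\label{H}
 H=\sum_i p_i^2+\sum_{\text{unlike pairs}}v(x_i-x_j),\qquad p=-i\nabla .
\end{equation}
Wave functions are antisymmetric within each component. The potential $v$ is radial,
has finite range, takes values in $[0,\infty]$ and is not zero almost everywhere.
For $\nu=2$ and $d=3$ this includes the hard and soft sphere gases simulated in
Ref.~\cite{Pilati}. The pressure is
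\begin{equation}
 \cP(\mu)=-\lim_{|\Lambda|\to\infty}|\Lambda|^{-1}
 \inf\Big\langle H-\sum_\sigma\mu_\sigma N_\sigma\Big\rangle ,
\end{equation}
with the infimum over all states and particle numbers. The ground state energy
density $\cE(\rho_1,\dots,\rho_\nu)$ is convex and is the Legendre transform of $\cP$
\cite{Ruelle}. The thermodynamic limit is always taken before $d\to\infty$.

\subsection{Dilute approximation and the large $d$ limit}

Let $b_d$ be the volume of the unit ball. The scattering length $a$ is defined by
\begin{equation}\label{c}
 c=\min_{f(\infty)=1}\int\Big(|\nabla f|^2+\tfrac12vf^2\Big)=d(d-2)b_d\,a^{d-2}.
\end{equation}
For hard spheres $a$ is the distance of closest approach. One ideal component with
Fermi energy $E$ has density $n(E)=b_d(2\pi)^{-d}E^{d/2}$ and pressure
$\cP_0(E)=2En(E)/(d+2)$. We denote its energy density by $\cE_0(\rho)$.

The Stoner energy is
$\sum_\sigma\cE_0(\rho_\sigma)+2c\sum_{\sigma<\tau}\rho_\sigma\rho_\tau$.
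Its susceptibility diverges at the Fermi energy $E_*=k_*^2$ for which $2c\,n'(E_*)=1$,
that is $d^2(d-2)b_d^2(ak_*)^{d-2}=(2\pi)^d$. This gives $ak_*=\pi/2$ for $d=3$.
We use
\begin{equation}
 \theta=2E_*/d,\qquad n_*=n(E_*)=\theta/(2c)
\end{equation}
as units of energy and density, and write $\rho_\sigma=n_*\lambda_\sigma$ and
$\mu_\sigma=E_*+\theta m_\sigma$. Let $\lambda$ be the mean of the $\lambda_\sigma$,
and define $k_F$ by $n(k_F^2)=n_*\lambda$. Stirling's formula gives
$(ak_*)^{d-2}=\pi e^{-2}(d/e)^{d-2}[1+O(1/d)]$, so at fixed $\lambda$
\begin{equation}\label{kF}
 ak_F=ak_*\lambda^{1/d}=\frac{d-2+\ln(\pi\lambda)}{e}+O(1/d).
\end{equation}
The ideal gas satisfies
\begin{equation}\label{ideal}
 \frac{\cE_0(\rho_\sigma)-\mu_\sigma\rho_\sigma}{\theta n_*}
 =\frac{d}{d+2}\,\lambda_\sigma\Big[\frac d2\big(\lambda_\sigma^{2/d}-1\big)-1\Big]
 -m_\sigma\lambda_\sigma ,
\end{equation}
where $\frac d2(\lambda_\sigma^{2/d}-1)$ decreases to $\ln\lambda_\sigma$.
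Apart from a linear term, the Stoner energy therefore tends to
\begin{equation}\label{F}
 \cF(\bl)=\sum_\sigma(\lambda_\sigma\ln\lambda_\sigma-\lambda_\sigma)
 +\sum_{\sigma<\tau}\lambda_\sigma\lambda_\tau .
\end{equation}
Since $ak_F\to\infty$, an expansion in $ak_F$ cannot justify Eq.~(\ref{F}). Our main
result is that it is nevertheless exact.

\medskip\noindent\textbf{Theorem.} {\itshape Fix $\nu\ge2$. Uniformly in $v$ and for
$m$ in bounded subsets of $\mathbb{R}^\nu$,
\begin{equation}\label{main}
 \lim_{d\to\infty}\frac{\cP(\mu)}{\theta n_*}
 =\cP_\infty(m):=\max_{\bl\ge0}\big[m\cdot\bl-\cF(\bl)\big].
\end{equation}}

Pointwise convergence of finite convex functions implies convergence of their Legendre
transforms in the interior of the limiting domain. Hence, uniformly on compact subsets
of $(0,\infty)^\nu$,
\begin{equation}\label{canon}
 \frac{\cE(n_*\bl)-E_*n_*\sum_\sigma\lambda_\sigma}{\theta n_*}\longrightarrow\cF^{**}(\bl),
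\end{equation}
where $\cF^{**}$ is the convex envelope of $\cF$.

In the proof we choose the unit of length so that $\theta=1$, and set
$\delta=d^{-1/4}$. Then
\begin{equation}\label{units}
 E_*=d/2,\quad cn_*=1/2,\quad a^2\sim2d/e^2,\quad b_da^d\le Cc/d,\quad
 n(E_*+M)\le e^Mn_* .
\end{equation}
Constants $C$ depend only on $\nu$ and the bound on $m$, unless a subscript shows
further dependence. We call a quantity \emph{negligible} if it is $O(d^{-j})$ for
every $j$. Examples are $(1+\delta/a)^{-d}$ and $(1-\delta/a)^d$, because
$d\delta/a$ is of order $d^{1/4}$. We take $d$ large and omit terms that are
$o(|\Lambda|)$ at fixed $d$ and $v$.

\subsection{Jastrow-Slater upper bound}

The minimizer $f$ in Eq.~(\ref{c}) is radial and nondecreasing, with $0\le f\le1$.
Moreover $s=\Delta f$ is a positive measure of compact support and mass $c$, and
$s=\frac12vf$ for bounded $v$ \cite{LSSY}. The mass of $s$ inside radius $r$,
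$Q(r)=d\,b_dr^{d-1}f'(r)$, increases to $c$. Integrating $f'$ from $r$ to infinity
shows that $(1-f(r))(r/a)^{d-2}$ lies between $Q(r)/c$ and $1$. Thus
\begin{equation}\label{fQ}
 1-f(r)\le(a/r)^{d-2},\qquad Q(r)\le c\,(r/a)^{d-2}.
\end{equation}
We heal the pair function at $a+\delta$ by setting $f_1=\min\{1,f/f(a+\delta)\}$.
Equations (\ref{units}) and (\ref{fQ}) give
\begin{equation}\label{f1}
 \int\big(2|\nabla f_1|^2+vf_1^2\big)\le2c(1+\delta),\qquad
 \|\nabla f_1\|_1+\|1-f_1^2\|_1\le Cc\delta .
\end{equation}

The norm of an ordinary JS state is hard to control in a large volume. We avoid it by
adding one component at a time with an isometry. Let $\bl$ be a maximizer in
Eq.~(\ref{main}). Suppose that the components $\tau<\sigma$ have been placed, and call
their positions $Y$. Let $\Pi$ project on the Fermi ball of periodic plane waves in
$\Lambda$ with density $\rho_\sigma=n_*\lambda_\sigma$ and radius $k$. Put
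\begin{equation}
 F(x)=\min\{1,\operatorname{dist}(x,\partial\Lambda)\}\prod_{y\in Y}f_1(x-y),\qquad
 G=(\Pi-\beta^2\Pi F^2\Pi)^{1/2},\qquad\beta^2=1-1/d .
\end{equation}
The map $Ju=(\beta Fu,Gu)$ is an isometry from $\operatorname{Ran}\Pi$ to
$L^2(\Lambda)\oplus\operatorname{Ran}\Pi$. The second summand is auxiliary and will be
traced out. Let $\Phi_Y$ be the Slater determinant of the $Ju_\alpha$, for a real
orthonormal basis $u_\alpha$ of $\operatorname{Ran}\Pi$. We multiply the existing wave
function by $\Phi_Y$.

The vector $\Phi_Y$ is normalized and symmetric in $Y$, so the earlier components keep
their statistics and their position distribution. Given $Y$, the physical particles
of the new component are determinantal with density matrix $\beta^2F\Pi F$. Their one-
and two-point densities are therefore at most $\rho_\sigma$ and $\rho_\sigma^2$.
By induction, $Y$ has density at most $\sum_{\tau<\sigma}\rho_\tau$ and pair density at
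most $Cn_*^2$. The expectation of $H-\sum\mu_\tau N_\tau$ changes by three terms.
We write $\E$ for averages over positions.

(i) The kinetic energy of the new particles, minus $\mu_\sigma N_\sigma$, is
\begin{equation}
 \beta^2\,\E\Big[\big(\cE_0(\rho_\sigma)-\mu_\sigma\rho_\sigma\big)\int F^2
 +\rho_\sigma\int|\nabla F|^2\Big].
\end{equation}
By Eq.~(\ref{f1}) and the density bounds, $\E\int_\Lambda(1-F^2)\le C\delta|\Lambda|$ and
$\E\int|\nabla F|^2\le\E|Y|\,\|\nabla f_1\|_2^2+C\delta^2|\Lambda|$.

(ii) The new potential energy is at most $\rho_\sigma\E|Y|\int vf_1^2$.

(iii) Since $\Phi_Y$ is real and normalized, $\av{\Phi_Y,\nabla_y\Phi_Y}=0$. The kinetic
energy of each $y\in Y$ therefore rises by the average of
\begin{equation}
 \|\nabla_y\Phi_Y\|^2\le\|\nabla_yJ\|_{\rm HS}^2
 \le\rho_\sigma\|\nabla f_1\|_2^2+\|\nabla_yG\|_{\rm HS}^2 ,
\end{equation}
where HS denotes the Hilbert-Schmidt norm. In an eigenbasis of $G$ we have
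$(\nabla_yG)_{ij}=(\nabla_yG^2)_{ij}/(G_i+G_j)$, with $G_i\ge d^{-1/2}$. Also
$|\nabla_yF^2|\le2B(x-y)$ with $B=|\nabla f_1|$. For a large box this gives
\begin{equation}
 \|\nabla_yG\|_{\rm HS}^2\le d\iint B(x)B(x')|\Pi(x-x')|^2
 =d\int\frac{dq}{(2\pi)^d}\,|\hat B(q)|^2I(q).
\end{equation}
Here $(2\pi)^dI(q)$ is the overlap volume of two Fermi balls displaced by $q$.
For $|q|\ge k/2$ the overlap lies in a ball of radius $k\sqrt{15/16}$. For $|q|<k/2$ we
use $I\le\rho_\sigma$ and $|\hat B|^2\le b_d(a+\delta)^d\|B\|_2^2$. Hence
\begin{equation}
 \|\nabla_yG\|_{\rm HS}^2\le d\,\rho_\sigma\|\nabla f_1\|_2^2
 \big[(15/16)^{d/2}+2^{-d}\rho_\sigma b_d(a+\delta)^d\big].
\end{equation}
The bracket is negligible, since $\rho_\sigma b_d(a+\delta)^d\le\exp(Cd^{1/4})$.

The pair terms in (i)--(iii) add up to the first integral in Eq.~(\ref{f1}). We sum over
$\sigma$, use Eq.~(\ref{ideal}) and trace out the auxiliary spaces. The result is an
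admissible mixed state, which shows that
\begin{equation}\label{upper}
 \cP(\mu)\ge n_*\big[\cP_\infty(m)-C\delta\big].
\end{equation}

\section{Lower bound on the energy}

We may assume that $v$ is bounded. Replacing $v$ by $\min(v,j)$ raises the pressure.
At fixed $d$ the corresponding $c$ converges as $j\to\infty$, by weak lower
semicontinuity and monotone convergence in Eq.~(\ref{c}). So do $E_*$, $\theta$ and
$n_*$, and a bound uniform in $v$ and $m$ passes to the limit.

Let $\Psi$ be a normalized state with fixed particle numbers, extended by zero outside
$\Lambda$. We may also assume $\av{H-\sum\mu_\sigma N_\sigma}\le0$. The proof first trades
$v$ for a soft potential, then decouples the components, and finally shows that
inhomogeneous densities gain nothing.

\subsection{High momenta}

Put $\cN=n_*|\Lambda|$ and $\bar\mu=\max\mu_\sigma$. By the Pauli principle the momentum
distribution of each component is at most $|\Lambda|/(2\pi)^d$. The negative part of
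$p^2-\mu_\sigma$ thus contributes at most $\cP_0(\mu_\sigma)|\Lambda|\le C\cN$. It follows
that, for every $M\ge1$,
\begin{equation}\label{apriori}
 \Big\langle\sum_i(p_i^2-\bar\mu)_+\Big\rangle\le C\cN,\qquad
 \big\langle\#\{i:p_i^2>\bar\mu+M\}\big\rangle\le C\cN/M,\qquad N\le C\cN .
\end{equation}

We shall repeatedly condition on the positions of some of the particles. The conditional
wave function is antisymmetric in the remaining particles of each component, so their
density matrix obeys $0\le\gamma\le1$. Averaging over the conditioned positions restores
their momentum distribution. Let $\rho$ be the density of $\gamma$, and $\rho^>$ the
density of its projection on $p^2>\bar\mu+M$. Splitting each orbital gives
\begin{equation}\label{split}
 \rho(x)\le2n(\bar\mu+M)+2\rho^>(x).
\end{equation}

Now fix $\varepsilon\in(0,1)$ and put $\eta=\varepsilon e^{-1/\varepsilon}$. Let $L$ be a
constant, depending only on $\nu$ and the bound on $m$, which is chosen in section III\,E.
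Suppose that $g(x)$ is determined by the conditioned positions. Equations (\ref{apriori})
and (\ref{split}) with $M=1/\varepsilon$ show that
\begin{equation}\label{UI}
 |g|\le L\ \text{ and }\ \E\|g\|_1\le C\eta|\Lambda|\quad\Longrightarrow\quad
 \E\int|g|\rho\le C\varepsilon\cN .
\end{equation}

\subsection{A soft potential}

Let $\ell=\delta^{-1/2}$, and let $\vartheta(t)=\ell^{-1/2}\cos(\pi t/2\ell)$ for
$|t|\le\ell$ and zero otherwise. Let $\xi_1,\dots,\xi_\nu$ be the vertices of a centred
regular simplex with unit edges, orthogonal to a unit vector $\hat n$. We choose
independently a uniform rotation $O$, numbers $t_\sigma$ with density $\vartheta^2$, a
point $X_0$ with density $s/c$, and a number $\alpha$ uniform in $[\ell^2,2\ell^2]$. Define
\begin{equation}\label{Z}
 R^2=\max(|X_0|,a)^2+\alpha,\qquad Z_\sigma=O(R\xi_\sigma+t_\sigma\hat n).
\end{equation}
All differences $Z_\sigma-Z_\tau$ with $\sigma\ne\tau$ have the same radial probability
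density $U$. The soft potential will be $cU$.

For $X=Z_1-Z_2$, the quantity $|X|^2-\max(|X_0|,a)^2$ lies in $[\ell^2,6\ell^2]$. The
probability density of $|X|^2$ is at most $\ell^{-2}\le1$. Therefore
\begin{equation}\label{U}
 c\|U\|_\infty\le2(d-2)(1+\ell^2/a^2)^{-(d-2)/2},
\end{equation}
which is negligible.

Let $\omega$ be the compactly supported radial solution of $-\Delta\omega=s-cU$. Since
$|X|\ge|X_0|$, Gauss's law gives $0\le-\omega'\le f'$, and so $0\le\omega\le1-f$. It also
gives $\|\nabla\omega\|_1=c\,\E(|X|-|X_0|)$, while integration against $|x|^2$ gives
$\|\omega\|_1=c\,\E(|X|^2-|X_0|^2)/(2d)$. By Eq.~(\ref{fQ}), $\E(a-|X_0|)_+\le a/(d-1)$.
Consequently
\begin{equation}\label{omega}
 \|\omega\|_1+\|\nabla\omega\|_1\le Cc\delta,\qquad\|\omega\|_2^2\le3b_da^d\le Cc/d .
\end{equation}

For any function $\varrho$ with $0\le\varrho\le1$ and $|\nabla\varrho|\le1$ we then have
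\begin{equation}\label{transport}
 \int(2s-sf-|\nabla\omega|^2)\varrho\ge c\int U\varrho-Cc\delta .
\end{equation}
Indeed, the bracket is at least $s+s(1-f)-|\nabla f|^2$, and
$|\int(s-cU)\varrho|\le\|\nabla\omega\|_1$. The radial measures $s(1-f)$ and
$|\nabla f|^2$ have the same mass, at most $c$, by partial integration. By
Eq.~(\ref{fQ}), their mass outside the shell $\big||x|-a\big|\le\delta$ is a negligible
multiple of $c$. Moving both radially to $|x|=a$ proves Eq.~(\ref{transport}).

The next lemma replaces the Dyson lemma with momentum cutoff of Ref.~\cite{LSS}. As in
Ref.~\cite{GHNS} we complete a square, but here $ak_F$ is large. The smallness comes
instead from the fact that a momentum in the Fermi ball is almost orthogonal to any given
direction.

Fix $M\ge1$ and put $K^2=\bar\mu+M$. From now on $\Pi$ projects on $p^2\le K^2$ in
$L^2(\mathbb{R}^d)$, $\Pi^\perp=1-\Pi$ and $A=(p^2-K^2)_+$. A subscript $y$ denotes
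translation by $y$. For a finite set $Y$ let
\begin{equation}
 W=c\sum_{y\in Y}U_y,\qquad\Omega=\sum_{y\in Y}\omega_y,\qquad
 \Xi=\sum_{y\ne y'}\int|\nabla\omega_y||\nabla\omega_{y'}| .
\end{equation}

\medskip\noindent\textbf{Lemma 1.} {\itshape Let $0\le\gamma\le1$ have finite trace,
finite kinetic energy and density $\rho$. For every $w>0$,
\begin{align}\label{dyson}
 &(1+\delta)\Tr A\gamma+\frac12\sum_y\int v_y\rho+(w+2)\Tr\Pi^\perp\gamma\nonumber\\
 &\qquad\ge\int\min(W,w)\rho
 -C_Mn_*\Big[\delta^{-1}\|\Omega\|_2^2+\Xi+c\delta|Y|+\|(W-w)_+\|_2^2\Big].
\end{align}}

\noindent\emph{Proof.} Let $\psi$ be an eigenfunction of $\gamma$, and put
$\phi=\Pi\psi$ and $\zeta=\Pi^\perp\psi$. We start from
\begin{equation}
 \av{\zeta+\Omega\phi,A(\zeta+\Omega\phi)}+\frac12\sum_y\int v_y|\psi-f_y\phi|^2\ge0 .
\end{equation}
In the cross term $A$ may be replaced by $p^2-K^2$, and
\begin{equation}
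 (p^2-K^2)\Omega\phi=\Big(\sum_ys_y-W\Big)\phi+D\phi,\qquad
 D=\Omega(p^2-K^2)-2\nabla\Omega\cdot\nabla .
\end{equation}
In $\av{\Omega\phi,A\Omega\phi}$ we write $A=p^2-K^2+(K^2-p^2)_+$ and integrate by parts.
This yields
\begin{equation}\label{square}
 \av{\psi,A\psi}+\frac12\sum_y\int v_y|\psi|^2\ge
 \int\Big[\sum_y(2s_y-s_yf_y)-|\nabla\Omega|^2\Big]|\phi|^2+2\re\av{\zeta,W\phi}-\mathcal R,
\end{equation}
where
\begin{equation}
 \mathcal R=2\re\av{\zeta,D\phi}+\re\av{\Omega\phi,\Omega(p^2-K^2)\phi}
 +\av{\Omega\phi,(K^2-p^2)_+\Omega\phi}.
\end{equation}
We now sum over the eigenfunctions with their occupation numbers. Since
$\Pi\gamma\Pi\le\Pi$, the sum of $\|T\phi\|^2$ is at most $\|T\Pi\|_{\rm HS}^2$ for any
operator $T$. Let a bar denote the average over the ball $|p|\le K$. Because $K^2=d/2+O_M(1)$,
\begin{equation}\label{moments}
 \overline{(K^2-p^2)^4}\le24(2K^2/d)^4\le C_M,\qquad
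 \overline{(p\cdot q)^4}=\frac{3K^4q^4}{(d+2)(d+4)}\le C_Mq^4 .
\end{equation}
The operators $\Omega\Pi$, $\Omega(p^2-K^2)\Pi$ and $(K^2-p^2)_+^{1/2}\Omega$ thus have
squared HS norms at most $C_Mn_*\|\Omega\|_2^2$. This bounds the last two terms of
$\mathcal R$.

The first term of $\mathcal R$ is at most
$\delta\av{\zeta,(A+1)\zeta}+\delta^{-1}\|(A+1)^{-1/2}D\phi\|^2$. With
$u=p^2-K^2+2p\cdot q$,
\begin{equation}
 \|(A+1)^{-1/2}D\Pi\|_{\rm HS}^2=n(K^2)\int\frac{dq}{(2\pi)^d}\,|\hat\Omega(q)|^2\;
 \overline{\frac{u^2}{(q^2+u)_++1}} .
\end{equation}
The fraction is at most $2u^2/(q^2+1)$ if $|u|\le(q^2+1)/2$, and at most
$4u^4/(q^2+1)^2$ otherwise. By Eq.~(\ref{moments}) its average is at most $C_M$ for all
$q$. So this norm is also at most $C_Mn_*\|\Omega\|_2^2$.

The density $\varrho$ of $\Pi\gamma\Pi$ satisfies $\varrho\le n(K^2)$. By the Schwarz
inequality, its derivative in any direction is at most $2n(K^2)K/\sqrt{d+2}\le C_Mn_*$.
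Equation (\ref{transport}) then bounds the sum of the integrals on the right of
Eq.~(\ref{square}) from below by $\int W\varrho-C_Mn_*(c\delta|Y|+\Xi)$.

Finally, with $W_1=\min(W,w)$ and $W_2=W-W_1$,
\begin{equation}
 \av{\phi,W\phi}+2\re\av{\zeta,W\phi}\ge\av{\psi,W_1\psi}-(w+1)\|\zeta\|^2-\|W_2\phi\|^2 .
\end{equation}
The last term sums to at most $n(K^2)\|W_2\|_2^2$. Collecting the terms gives
Eq.~(\ref{dyson}). \hfill$\square$

\subsection{Selection of scatterers}

The errors in Lemma 1 are small if the scatterers do not cluster. For fermions this can be
arranged by discarding a small fraction of them.

\medskip\noindent\textbf{Lemma 2.} {\itshape Fix $\sigma$. From the positions of the other
components one can select a subset $Y$, depending only on those positions, such that on
average at most $C\eta\cN$ particles are discarded and
\begin{equation}\label{select}
 \E\sum_{y\ne y'\in Y}B(y-y')\le C_\eta\,\cN n_*\|B\|_1,\qquad
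 \E\|(W-w)_+\|_2^2\le c^2N\|U\|_\infty .
\end{equation}
Here $B\ge0$ is arbitrary, and $w$ is a constant with $L\le w\le C_\eta$.}

\medskip\noindent\emph{Proof.} Reveal the positions one after another. Suppose the next
particle belongs to component $\tau$, of which $k$ particles remain, with conditional
density $\rho$. Its position $y$ has probability density $\rho/k$. We keep it if
\begin{equation}
 k>\eta N_\tau\qquad\text{and}\qquad\rho(y)\le\bar\rho:=4n(\bar\mu+1/\eta).
\end{equation}
The first condition discards at most $\eta N$ particles. Where the second fails,
Eq.~(\ref{split}) with $M=1/\eta$ gives $\rho\le4\rho^>$. Its failure probability is thus at
most four times the probability that this particle has $p^2>\bar\mu+1/\eta$. By
Eq.~(\ref{apriori}) these probabilities sum to at most $C\eta\cN$.

Given the earlier positions, the probability density for keeping the particle at $y$ is at
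most $\bar\rho/(\eta N_\tau)$. These bounds sum over all particles to at most
$\nu\bar\rho/\eta\le C_\eta n_*$. Applying them to the later member of each pair proves the
first inequality.

For the second, write $W(x)$ as the sum of the successive conditional expectations of its
terms plus a martingale. The former is at most $c\nu\bar\rho/\eta$, and we take $w$ to be
the larger of this number and $L$. The martingale increments are orthogonal. Each has a mean
square whose integral over $x$ is at most $c^2\|U\|_2^2\le c^2\|U\|_\infty$.
\hfill$\square$

\medskip
Now choose $M=\max\{\eta^{-2},(w+2)/\varepsilon\}$. Assign half of each pair potential to
each of its two components. For each $\sigma$, condition on all the other components and
drop the potentials of the discarded particles, which are nonnegative. Apply Lemma 1 to the
selected set, and call its soft field $W_\sigma$. By Eqs.~(\ref{U}), (\ref{omega}) and
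(\ref{select}), the bracket in Eq.~(\ref{dyson}) has mean at most $C_\eta\delta|\Lambda|$.
Using $p^2-\mu_\sigma\ge A+\Pi(p^2-\mu_\sigma)$ and Eq.~(\ref{apriori}), we obtain
\begin{equation}\label{soft}
 \Big\langle H-\sum\mu_\sigma N_\sigma\Big\rangle\ge
 \sum_\sigma\sum_{i\in\sigma}\Big\langle\Pi_i(p_i^2-\mu_\sigma)+\min\{W_\sigma(x_i),L\}\Big\rangle
 -(C\varepsilon+C_\varepsilon\delta)\cN .
\end{equation}

\subsection{Decoupling of the components}

Correlations are removed by conditioning on a small sample, a device used for mean field
bounds in Ref.~\cite{BH}. Let $S$ consist of the positions of the first
$j_\tau=\lceil N_\tau/d^2\rceil$ particles of each component. Let $\gamma_\tau$ be the density
matrix of the remaining ones given $S$, and $\rho^S_\tau$ its density. Let $\varrho_\tau$ be
the density of $\Pi\gamma_\tau\Pi$. The Schwarz inequality and Eq.~(\ref{apriori}) give
\begin{equation}\label{L1}
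 \E\|\rho^S_\tau-\varrho_\tau\|_1\le C\cN M^{-1/2}\le C\eta\cN .
\end{equation}

Consider the field $\Gamma_\tau(x)=c\sum_{i\in\tau}U(x-x_i)$ of a whole component. Since
$|\Psi|^2$ is symmetric, the sample is a uniformly random subset of its particles. We can
estimate $\Gamma_\tau(x)$ by $N_\tau/j_\tau$ times the sum over the sample. The mean square
error is at most $(N_\tau/j_\tau)c^2\,\E\sum_iU(x-x_i)^2$, and the conditional expectation
is at least as good an estimate. Hence
\begin{equation}
 \E\big\|\Gamma_\tau-\E[\Gamma_\tau|S]\big\|_2^2\le d^2c^2N\|U\|_\infty ,
\end{equation}
which is a negligible multiple of $|\Lambda|$. The same holds for the mean $L^1$ norm, because
these fields vanish beyond a fixed distance from $\Lambda$. Furthermore,
$\E[\Gamma_\tau|S]-cU*\rho^S_\tau$ has $L^1$ norm $cj_\tau$. Together with Eq.~(\ref{L1}) and the
number of particles discarded in Lemma 2, this gives
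\begin{equation}
 \E\|W_\sigma-V_\sigma\|_1\le C\eta|\Lambda|,\qquad V_\sigma:=c\sum_{\tau\ne\sigma}U*\varrho_\tau .
\end{equation}

Dropping the sampled particles from the sum in Eq.~(\ref{soft}) costs at most
$\bar\mu|S|\le C\cN/d$. For the others we apply Eq.~(\ref{UI}) to
$g=\min(W_\sigma,L)-\min(V_\sigma,L)$, conditioning on $S$ and on all components other than
$\sigma$. Since $V_\sigma$ depends on $S$ alone, Eq.~(\ref{L1}) then leads to
\begin{equation}\label{hartree}
 \Big\langle H-\sum\mu_\sigma N_\sigma\Big\rangle\ge
 \E\sum_\sigma\Big[\Tr(p^2-\mu_\sigma)\Pi\gamma_\sigma\Pi+\int\varrho_\sigma\min(V_\sigma,L)\Big]
 -(C\varepsilon+C_\varepsilon\delta)\cN .
\end{equation}

\subsection{Inhomogeneous densities}

We need the Thomas-Fermi kinetic energy with its sharp constant. Smoothing in all directions
would cost too much, but one direction is enough. We use the theorem of Laptev and Weidl
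\cite{LW}: in any dimension $j$, and for $0\le u\in L^{(3+j)/2}(\mathbb{R}^j)$,
\begin{equation}\label{LW}
 \Tr(p^2-u)_-^{3/2}\le(2\pi)^{-j}\iint\big(p^2-u(x)\big)_-^{3/2}\,dp\,dx .
\end{equation}
Here $z_-=\max(-z,0)$.

\medskip\noindent\textbf{Lemma 3.} {\itshape Let $0\le\gamma\le1$ have a bounded integrable
density $\varrho$. For a unit vector $\hat n$ put
$\tilde\varrho(x)=\int\vartheta(t)^2\varrho(x+t\hat n)\,dt$. Then
\begin{equation}
 \Tr p^2\gamma\ge\int\cE_0(\tilde\varrho)-\tfrac14\pi^2\delta\Tr\gamma .
\end{equation}}

\noindent\emph{Proof.} Take $\hat n$ along the first axis. Let $\gamma_{t,k}$ be the partial
expectation of $\gamma$ in the coherent state $e^{ikx_1}\vartheta(x_1-t)$. It acts on the
transverse variables and lies between $0$ and $1$. For $u\ge0$,
\begin{align}
 \Tr p^2\gamma+\|\vartheta'\|_2^2\Tr\gamma-\int u\tilde\varrho
 &=\int\frac{dt\,dk}{2\pi}\Tr\big[(k^2+p_\perp^2-u(t,\cdot))\gamma_{t,k}\big]\nonumber\\
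 &\ge-\frac{2}{3\pi}\int dt\,\Tr\big(p_\perp^2-u(t,\cdot)\big)_-^{3/2}\ge-\int\cP_0(u).
\end{align}
The last step is Eq.~(\ref{LW}) with $j=d-1$. Now take $u=\cE_0'(\tilde\varrho)$ and use
$\|\vartheta'\|_2^2=\pi^2\delta/4$. \hfill$\square$

\medskip
Fix $S$. For given $O$ and $R$ in Eq.~(\ref{Z}), define
\begin{equation}
 \lambda_\sigma(z)=n_*^{-1}\int\vartheta(t)^2\,\varrho_\sigma\big(z+O(R\xi_\sigma+t\hat n)\big)\,dt .
\end{equation}
Since $cn_*=1/2$ and $Z_\tau-Z_\sigma$ has density $U$, the field $V_\sigma(x)$ is the average of
$\frac12\sum_{\tau\ne\sigma}\lambda_\tau(x-Z_\sigma)$ over $O$, $R$ and $t_\sigma$. We use the
concavity of $\min(\cdot,L)$ and substitute $x=z+Z_\sigma$. For the kinetic energy we use
Lemma 3 in the direction $O\hat n$, followed by Eq.~(\ref{ideal}). Up to $C\delta\cN$, the sum over
$\sigma$ in Eq.~(\ref{hartree}) is then at least the average over $O$ and $R$ of
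$n_*\int\mathcal G(\bl(z))\,dz$, where
\begin{equation}
 \mathcal G(\bl)=\sum_\sigma\Big[\frac{\cE_0(n_*\lambda_\sigma)}{n_*}-\mu_\sigma\lambda_\sigma
 +\lambda_\sigma\min\Big(\frac12\sum_{\tau\ne\sigma}\lambda_\tau,L\Big)\Big].
\end{equation}

By Eq.~(\ref{ideal}), the first two terms in the bracket are at least
$\frac d{d+2}(\lambda_\sigma\ln\lambda_\sigma-\lambda_\sigma)-m_\sigma\lambda_\sigma$. Hence
$\mathcal G\le0$ forces every $\lambda_\sigma$ below a constant $\lambda_{\max}$ that is
independent of $d$ and $L$. We choose $L=\nu\lambda_{\max}$. The cutoff is then inactive
wherever $\mathcal G\le0$, and so $\mathcal G\ge-\cP_\infty(m)-C/d$ everywhere.

We use this bound for $z$ within the distance $\max R+\ell$ of $\Lambda$. Farther out we use
$\mathcal G\ge-\bar\mu\sum\lambda_\sigma$. That region contributes $o(|\Lambda|)$, because
$\gamma_\sigma\le1_\Lambda$ and the kernel of $\Pi$ is square integrable:
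\begin{equation}
 \int_{\Lambda^c}\varrho_\sigma\le\int_{\Lambda^c}dx\int_\Lambda dy\,|\Pi(x-y)|^2=o(|\Lambda|).
\end{equation}
Equation (\ref{hartree}) now gives
\begin{equation}
 \cP(\mu)\le n_*\big[\cP_\infty(m)+C\varepsilon+C_\varepsilon\delta\big]
\end{equation}
for large $d$, with constants independent of $v$. We let $d\to\infty$ and then
$\varepsilon\to0$. Together with Eq.~(\ref{upper}), this proves the Theorem. \hfill$\square$

\section{Polarization and compressibility}

The function $\cF$ is also the mean field free energy of the classical Potts gas, whose phase
diagram is known \cite{Georgii,DeMasi}. Here its entropy term comes from the Pauli principle at
zero temperature. We derive the consequences for the Fermi gas.

Take $\nu=2$ and $m_1=m_2=m$. The maximizers in Eq.~(\ref{main}) are positive and satisfy
\begin{equation}
 \ln\lambda_1+\lambda_2=\ln\lambda_2+\lambda_1=m .
\end{equation}
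The symmetric solution has $m=\lambda+\ln\lambda$. A solution with $t=\lambda_1-\lambda_2>0$ has
$\lambda_2=t/(e^t-1)$, and along this branch
\begin{equation}\label{branch}
 \lambda=\frac t2\coth\frac t2,\qquad
 \frac{dm}{dt}=\frac1t\Big[1-\frac{t^2}{4\sinh^2(t/2)}\Big]>0 .
\end{equation}
Both $\lambda$ and $m$ increase from $1$ to $\infty$. For $m\le1$ the symmetric solution is thus
the only one. For $m>1$ it is not a maximizer, since the Hessian of $\cF$ has the eigenvalue
$1/\lambda-1<0$. In both cases the maximizers are $\lambda(1\pm P_\lambda,1\mp P_\lambda)$, where
$P_\lambda$ is the largest solution of
\begin{equation}\label{tanh}
 P=\tanh(\lambda P).
\end{equation}

At fixed $\lambda$, the limiting energy (\ref{canon}) is therefore constant for polarizations
$|P|\le P_\lambda$ and strictly larger outside. For $\lambda>1$ the balanced gas has the energy of
coexisting domains with polarization $\pm P_\lambda$. This is strictly below the value
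$\cF(\lambda,\lambda)$ of the uniform PM state. If a Zeeman term $-h\theta(N_1-N_2)$ is added at
fixed total density, convexity shows that the ground state polarization tends to $P_\lambda$ when
$d\to\infty$ and then $h\downarrow0$.

The polarization vanishes for $\lambda\le1$ and rises as $P_\lambda\simeq\sqrt{3(\lambda-1)}$.
The limiting transition is thus of second order, and by Eq.~(\ref{kF}) it lies at
\begin{equation}\label{crit}
 ak_F=\frac{d-2+\ln\pi}{e}+o(1).
\end{equation}

Let $\chi$ and $\kappa$ be the spin susceptibility and compressibility of the limiting equation of
state, and $\chi_0$ and $\kappa_0$ their ideal gas values. In the PM phase
\begin{equation}
 \chi_0/\chi=1-\lambda,\qquad\kappa_0/\kappa=\lambda\,dm/d\lambda=1+\lambda .
\end{equation}
Just above the transition, Eq.~(\ref{branch}) gives $dm/dt\simeq t/12$ and $d\lambda/dt\simeq t/6$.
Thus $\kappa_0/\kappa$ falls from $2$ to $1/2$. A finite drop of this kind was found in the
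approximate calculation of Ref.~\cite{Heiselberg}.

\section{Multicomponent systems}

For $\nu\ge3$ and equal $m_\sigma=m$, write $\lambda_\sigma=ux_\sigma$ with $u=\nu\lambda$ and
$\sum x_\sigma=1$. Then
\begin{equation}\label{potts}
 \cF=u\ln u-u+u\Big[\sum x_\sigma\ln x_\sigma+\frac u2\Big(1-\sum x_\sigma^2\Big)\Big].
\end{equation}
The bracket is the Curie-Weiss-Potts free energy. Its minimizers change at \cite{Ellis}
\begin{equation}
 u_\nu=\frac{2(\nu-1)}{\nu-2}\ln(\nu-1).
\end{equation}
For $u<u_\nu$ the only minimizer is uniform. For $u>u_\nu$ one component dominates, the others are
equal, and $P=x_{\max}-x_{\min}\ge(\nu-2)/(\nu-1)$. At $u_\nu$ both kinds are minimizers.

Insert each of these two minimizers at $u_\nu$ into Eq.~(\ref{potts}), and vary $u$ at fixed $x$.
The two functions agree at $u_\nu$ but have different slopes, because $\sum x_\sigma^2$ differs.
So $\min_x\cF$ has no supporting line at $u_\nu$, and its convex envelope is linear on an interval
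around $u_\nu$. When $m$ passes the slope of this segment, the density jumps across the interval.
At the same point $P$ jumps from zero to at least $(\nu-2)/(\nu-1)$.

The limiting transition is therefore of first order for every $\nu\ge3$. It precedes the divergence
of the susceptibility, since $u_\nu<\nu$. For three components the coexistence region contains
$\lambda=\frac43\ln2\simeq0.92$. First order behaviour agrees with the symmetry argument of
Ref.~\cite{Cazalilla}. The JS estimate of Ref.~\cite{Heiselberg} for $d=3$ instead makes the case
$\nu=3$ marginally continuous.

\section{Summary and outlook}

The ground state equation of state of the repulsive Fermi gas has been determined through the FM
transition in the limit $d\to\infty$. It depends on the potential only through the scattering
length, although $ak_F$ diverges. Pair correlations of JS type attain the energy. The lower bound
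holds for all states, so further correlations, pairing or spin textures can gain only $o(\theta)$
per particle. The gain from polarization is of order $\theta$. The limiting transition is
continuous at the point (\ref{crit}) for two components and discontinuous for three or more.

The Theorem gives no rate of convergence and does not fix the transition point or its order at
$d=3$. As in the theory of Kac potentials \cite{LP}, the limit is taken before the symmetry
breaking field is removed. We have therefore not proved long range order at a finite $d$, nor
excluded a weak discontinuity there of the kind predicted in Ref.~\cite{BKV}. The metastable upper
branch of a Feshbach resonance and finite temperatures are not covered. The natural next step is the
$1/d$ correction, which would show how the transition moves away from the Stoner value.

\end{document}
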